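\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\no}[1]{{:}\,#1\,{:}}

\title{An isomorphism of boundary $W$-algebras in type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.} Arakawa, Alarcon Blatt, van Ekeren and Yan proved that the boundary $W$-algebra of $\sll_n$ attached to the partition $[u^m, s]$ has the same $q$-characters and modular data as a principal $W$-algebra of $\sll_s$. We give a short proof of their theorem by showing that the two vertex algebras are isomorphic. One of them is a subquotient of the other, and their vacuum characters agree.

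\section{Introduction}

Exceptional $W$-algebras are rational and lisse, and their representation categories are a rich source of modular tensor categories \cite{FKW, AE}. The fusion rules of these categories are largely governed by the algebras at boundary admissible level \cite{AE, ABEY}, which are also the ones that occur in four dimensional superconformal field theory \cite{XY}.

For a partition $\mu$ of $n$ we write $W(\sll_n[\mu], p/u)$ for the simple $W$-algebra of $\sll_n$ at level $k = -n + p/u$, associated with a nilpotent element of Jordan type $\mu$. The boundary levels are those with $p = n$. The main theorem of Arakawa, Alarcon Blatt, van Ekeren and Yan is the following.\footnote{The first level is printed as $n/s$ in \cite[Theorem 1.1]{ABEY}. The exceptional algebra, which is the one treated in the proofs there, has parameter $n/u$.}

\begin{thm}[{\cite[Theorem 1.1]{ABEY}}]\label{thm:main}
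Let $u$ and $s$ be coprime with $1 \leq s \leq u-1$, and let $n = um+s$ with $m \geq 0$. There is a bijection between the irreducible modules of $W(\sll_n[u^m, s], n/u)$ and those of $W(\sll_s[s], s/u)$ which preserves $q$-characters and identifies the modular data.
\end{thm}

The proof in \cite{ABEY} starts from the classification of irreducible modules and the $S$-matrix formula of \cite{AE}. It matches the labels of the modules, and then compares in turn the characters, the Weyl group sums giving the $S$-matrices, the conformal dimensions and the central charges. All of these steps can be omitted, because the following stronger statement has a short direct proof.

\begin{thm}\label{thm:iso}
Under the same hypotheses there is an isomorphism of conformal vertex algebras
\[
W(\sll_n[u^m, s], n/u) \cong W(\sll_s[s], s/u).
\]
\end{thm}

This isomorphism was conjectured in \cite[Conjecture 8.11]{AEM} and \cite{XY}, and we are not aware of an earlier proof. Our argument has three steps. First we write down $s$ closed vectors in the BRST complex, attached to the shortest row of the partition (Proposition \ref{prop:closed}). Next we observe that, for a suitable grading, they lie in non negative degree, and that their components of degree zero are the Miura generators of the principal $W$-algebra of $\gl_s$ (Proposition \ref{prop:projection}). Up to a free boson, this makes the right hand side of Theorem \ref{thm:iso} a subquotient of the left hand side. Finally we compare the two vacuum characters (Proposition \ref{prop:char}). No operator product of the closed vectors has to be computed.

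The closed vectors come from the work of Arakawa and Molev \cite{AM} on rectangular $W$-algebras, which extends the Miura transformation of Fateev and Lukyanov \cite{FL} and is an affine version of formulas of Brundan and Kleshchev \cite{BK}. They form one diagonal entry of the matrix of generators in \cite{AM}, and the induction in Proposition \ref{prop:closed} is that of \cite{AM}, carried out for a partition which need not be rectangular. The equality of vacuum characters is a special case of the results of \cite{ABEY}, and we reprove it from the product formula of Kac and Wakimoto \cite{KW17}. Characters were used to detect isomorphisms of $W$-algebras in \cite{AEM}. What we add is the projection to degree zero, and the remark that a subquotient suffices. A different approach to such isomorphisms is suggested by reduction by stages and its inverse \cite{CFLN, GJ, BN}; those results are not used here.

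\section{Background and notation}

\subsection{Graded vertex algebras}\label{subsec:graded}

The translation operator of a vertex algebra is denoted $\partial$. We call a vertex algebra $V$ \emph{connected} if it has a grading $V = \bigoplus_{j \geq 0} V_j$ by conformal weight with $V_0 = \C\vac \neq 0$ and $\dim V_j < \infty$. No conformal vector is required. We put $\ch V = \sum_j \dim(V_j) q^j$.

A proper graded ideal of a connected vertex algebra $V$ lies in $V_{>0}$, so there is a largest one. We denote the quotient by $\overline{V}$. Every nonzero graded quotient $N$ of $V$ is connected, and $\overline{N} = \overline{V}$.

Let $\CH$ be the Heisenberg vertex algebra on one generator $I$ of weight $1$ and nonzero level. It is irreducible under the modes of $I$, with only scalar endomorphisms. Hence, for any vertex algebra $A$, a subspace of $A \otimes \CH$ stable under these modes has the form $A' \otimes \CH$. In particular $A \otimes \CH$ is simple if $A$ is. The commutant of $I$ in $A \otimes \CH$ is $A$.

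\subsection{Affine $W$-algebras}\label{subsec:W}

Let $\g = \sll_n$ and let $\mu$ be a partition of $n$. As in \cite{ABEY} we use the left adjusted pyramid of $\mu$, with the longest row at the bottom. Its boxes $a, b, c, \ldots$ index a basis of $\C^n$. We write $|a|$ for the column number of $a$, counted from the left, and $n_i$ for the height of column $i$. We write $a \prec b$ if $|a| < |b|$, and $a \preceq b$ if $|a| \leq |b|$. The right and left neighbours of $a$ are denoted $a^+$ and $a^-$, and a term which refers to a missing neighbour is zero. The element $f = \sum_a e_{a^+ a}$ has Jordan type $\mu$, and $\deg e_{ab} = |b| - |a|$ defines a good grading $\g = \bigoplus_{i \in \Z} \g_i$ for $f$.

Let $k \neq -n$. For a quotient $V$ of the affine vertex algebra $V^k(\g)$, the Drinfeld-Sokolov reduction $H_f(V)$ is the cohomology of the BRST complex $(V \otimes F, d)$, where $F$ is the algebra of charged fermions of $\g_{>0}$ \cite{KRW}. The $W$-algebra $W^k(\g, f) = H^0_f(V^k(\g))$ is conformal and connected \cite[Theorem 4.1]{KW04}. It is convenient to pass to $\gl_n$, so we set
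\[
C = V^k(\g) \otimes F \otimes \CH, \qquad [I_\la I] = n(k+n)\la, \qquad dI = 0,
\]
and regard $I$ as the current of the identity matrix. Thus $H^0(C) = W^k(\g, f) \otimes \CH$.

For $a \succ b$ let $\psi_{ab} \in F$ be the ghost dual to $e_{ba} \in \g_{>0}$, and put $\psi_{ab} = 0$ otherwise. Let $J^{(v)}$ be the current of $v \in \g_{\leq 0}$ with its ghost correction \cite[(2.4)]{KW04}. Extend this notation linearly by $J^{(I)} = I$, and put $J_{ab} = J^{(e_{ab})}$ for $a \succeq b$. The vector $J_{ab}$ has conformal weight $1 + |a| - |b|$. By \cite[(2.4), (2.5)]{KW04},
\begin{align}
[J_{ab}{}_\la J_{a'b'}] &= \delta_{ba'} J_{ab'} - \delta_{ab'} J_{a'b} + \la \left( (k + n - n_{|a|}) \delta_{ab'} \delta_{ba'} + \delta_{|a|, |a'|} \delta_{ab} \delta_{a'b'} \right), \label{eq:JJ} \\
[J_{ab}{}_\la \psi_{a'b'}] &= \delta_{ba'} \psi_{ab'} - \delta_{ab'} \psi_{a'b} \qquad (a' \succ b'). \label{eq:Jpsi}
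\end{align}
The $J_{ab}$ therefore generate a connected vertex subalgebra $B \subset C$.

\begin{lemma}\label{lem:d}
For $a \succeq b$ we have
\[
dJ_{ab} = \sum_{b \preceq c \prec a} \no{J_{cb} \psi_{ac}} - \sum_{b \prec c \preceq a} \no{\psi_{cb} J_{ac}} + (k + n - n_{|a|}) \partial\psi_{ab} + \psi_{a^+ b} - \psi_{a b^-}.
\]
\end{lemma}

\begin{proof}
Let $x_\beta$ run over the matrix units in $\g_{>0}$, let $\varphi^\beta$ be the dual ghosts, and let $p_+$ be the projection to $\g_{>0}$. Formula (2.6) of \cite{KW04} reads
\begin{align*}
dJ^{(v)} = {} & \sum_\beta \tr([f, v] x_\beta) \varphi^\beta - \sum_{[v, x_\beta] \in \g_{\leq 0}} \no{\varphi^\beta J^{([v, x_\beta])}} \\
& + \sum_\beta \left( k \tr(v x_\beta) + \tr_{\g_{>0}} (p_+ \ad v \ad x_\beta) \right) \partial\varphi^\beta,
\end{align*}
and it holds trivially for $v = I$. Take $v = e_{ab}$. The first term is $\psi_{a^+ b} - \psi_{a b^-}$, and the second is
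\[
\sum_{b \preceq c \prec a} \no{\psi_{ac} J_{cb}} - \sum_{b \prec c \preceq a} \no{\psi_{cb} J_{ac}}.
\]
Only $x_\beta = e_{ba}$ contributes to the third term. The operator $\ad e_{ab} \ad e_{ba}$ fixes $e_{ac}$ for $c \succ a$ and $e_{cb}$ for $c \prec b$, and kills the other $x_\beta$. So the third term is $(k + \#\{c \succ a\} + \#\{c \prec b\}) \partial\psi_{ab}$. Finally \eqref{eq:Jpsi} gives $\no{\psi_{ac} J_{cb}} = \no{J_{cb} \psi_{ac}} + \partial\psi_{ab}$, which adds $\#\{b \preceq c \prec a\}$ to the coefficient of $\partial\psi_{ab}$.
\end{proof}

\subsection{Boundary levels}

Let $L_k(\g)$ be the simple quotient of $V^k(\g)$. We shall use the following published results.

\begin{thm}\label{thm:known}
Let $u, s, m, n$ be as in Theorem \ref{thm:main}, let $\mu = [u^m, s]$ and $k = -n + n/u$, and put $A^{(m)} = H^0_f(L_k(\g))$.
\begin{enumerate}
\item \textup{\cite{A15a}} We have $H^i_f(L_k(\g)) = 0$ for $i \neq 0$, and the natural map $W^k(\g, f) \rightarrow A^{(m)}$ is surjective.
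\item \textup{\cite[Remark 1 and (11)]{KW17}, \cite[Section 3]{KRW}} The character of $A^{(m)}$ is
\begin{equation}\label{eq:KW}
\ch A^{(m)} = \prod_{j \geq 1} (1 - q^j)^{\dim \g_j - \dim \g_0} \prod_{r \geq 1} \prod_{|i| < u} (1 - q^{ru + i})^{\dim \g_i}.
\end{equation}
\item \textup{\cite{A07}} The principal reduction $A^{(0)}$ is simple, so that $A^{(0)} = W(\sll_s[s], s/u)$.
\end{enumerate}
\end{thm}

For $s = 1$ we understand $A^{(0)} = \C$. Formula \eqref{eq:KW} is the Euler-Poincar\'e principle applied to $\ch L_k(\g) = \prod_{r \geq 1} \prod_\gamma (1 - q^{ru} e^\gamma)/(1 - q^r e^\gamma)$, where $\gamma$ runs over the weights of $\g$ with multiplicity. The first product in \eqref{eq:KW} is $\ch W^k(\g, f)$, and the second is the numerator of $\ch L_k(\g)$ under $e^\gamma \mapsto q^{-\deg \gamma}$.

\section{General results}

In this section $\mu$ is any partition of $n$ with $m+1$ parts, the smallest of which is $s$. We put
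\[
\kappa = k + n - m, \qquad \al = \kappa - 1,
\]
and assume only that $k+n$ and $\kappa$ are nonzero. The first $s$ columns of the pyramid form a rectangle $R$ of height $m+1$. We denote the boxes of the top row by $o_1, \ldots, o_s$, from left to right. Note that $o_s$ has no right neighbour. All sums in this section run over boxes of $R$.

\subsection{Closed vectors attached to the shortest row}

Let $z$ be an indeterminate of weight $1$. When $J_{ab}$ and $\psi_{ab}$ are used as operators on $C[z]$, they stand for their $(-1)$-modes. For $a \succeq b$ in $R$ put
\[
E_{ab} = J_{ab} + \delta_{ab}(z + \al\partial).
\]
Define $X_b, Y_a \in B[z]$ for $a, b \in R$, by descending induction on the column number, as follows:
\begin{equation}\label{eq:rec}
X_b = \sum_{a \succeq b} E_{ab} Y_a, \qquad
Y_a = \begin{cases} X_{a^+} & \text{if $|a| < s$}, \\ \delta_{a, o_s} \vac & \text{if $|a| = s$}. \end{cases}
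\end{equation}
The vector $X_{o_1}$ is homogeneous of weight $s$, and we write
\[
X_{o_1} = z^s \vac + w_1 z^{s-1} + \cdots + w_s, \qquad w_r \in B_r.
\]
Let $U \subset B$ be the vertex subalgebra generated by $w_1, \ldots, w_s$. It is connected.

\begin{prop}\label{prop:closed}
The vectors $w_r$ are $d$-closed. Passing to cohomology therefore gives a graded homomorphism $U \rightarrow W^k(\g, f) \otimes \CH$. If $m = 0$ this homomorphism is surjective.
\end{prop}

\begin{proof}
The vector $Y_a$ lies in the subalgebra generated by the currents whose two indices are $\succ a$. By \eqref{eq:JJ} and \eqref{eq:Jpsi} it is killed by the non negative modes of every $J$ and $\psi$ whose two indices are $\preceq a$. So the $(-1)$-mode of each normally ordered product in Lemma \ref{lem:d} acts on $Y_a$ as the product of the $(-1)$-modes of its factors. For $a \in R$ we have $k + n - n_{|a|} = \al$, and $\al (\partial\psi_{ab})_{(-1)} = [z + \al\partial, \psi_{ab}]$. Since $d$ commutes with $\partial$, Lemma \ref{lem:d} becomes
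\begin{equation}\label{eq:dE}
[d, E_{ab}] Y_a = \Big( \sum_{b \preceq c \prec a} E_{cb} \psi_{ac} - \sum_{b \prec c \preceq a} \psi_{cb} E_{ac} + \psi_{a^+ b} - \psi_{a b^-} \Big) Y_a.
\end{equation}

We claim that
\begin{equation}\label{eq:dX}
dX_b = -\sum_{a \succeq b} \psi_{a b^-} Y_a,
\end{equation}
and argue by descending induction on $|b|$. For every $c \succeq b$ we have $dY_c = -\sum_{a \succ c} \psi_{ac} Y_a$. Indeed both sides vanish if $|c| = s$, and otherwise this is \eqref{eq:dX} for the box $c^+$. Now
\[
dX_b = \sum_{a \succeq b} [d, E_{ab}] Y_a + \sum_{c \succeq b} E_{cb} \, dY_c,
\]
and we sum the four terms of \eqref{eq:dE} over $a$. The first gives $-\sum_{c \succeq b} E_{cb} \, dY_c$. The second gives $-\sum_{c \succ b} \psi_{cb} X_c$, by \eqref{eq:rec}. In the third the boxes with $|a| = s$ contribute nothing, because either $Y_a = 0$, or else $a = o_s$ and $a^+$ is missing. The other boxes give $\sum_{c \succ b} \psi_{cb} X_c$, on putting $c = a^+$. So only the fourth term survives, which proves \eqref{eq:dX}. As $o_1$ has no left neighbour, $dX_{o_1} = 0$.

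Let $m = 0$. Then \eqref{eq:rec} is the expansion along the first column of the column determinant of \cite[Section 2]{AM}. By \cite[Theorem 2.1]{AM}, the vectors obtained from the $w_r$ by setting $I$ and its derivatives to zero generate $W^k(\sll_s, f)$. The image of $U$ contains $w_1 = I$, so it has the form $A' \otimes \CH$. The subalgebra $A'$ contains the generators just described, so it is all of $W^k(\sll_s, f)$.
\end{proof}

\subsection{Projection to the Miura transformation}

Put $h_i = J_{o_i o_i}$ for $1 \leq i \leq s$. By \eqref{eq:JJ} we have $[h_i{}_\la h_j] = \kappa \delta_{ij} \la$, so these vectors generate a Heisenberg vertex algebra of rank $s$. Let $M(s, \kappa)$ be its vertex subalgebra generated by the coefficients of the polynomial
\begin{equation}\label{eq:miura}
(z + \al\partial + h_1) \cdots (z + \al\partial + h_s) \vac.
\end{equation}
Up to graded isomorphism it depends only on $s$ and $\kappa$.

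\begin{prop}\label{prop:projection}
There is a surjective graded homomorphism $U \rightarrow M(s, \kappa)$. In particular $\overline{U}$ depends only on $s$ and $\kappa$.
\end{prop}

\begin{proof}
Put $\theta(o_i) = i$, and $\theta(a) = 0$ for $a$ outside the top row. The eigenspaces of the derivation $\sum_i i \, (h_i)_{(0)}$ define a second grading $B = \bigoplus_{j \in \Z} B^j$, compatible with the conformal weight, for which $E_{ab}$ has degree $\theta(a) - \theta(b)$. All products preserve this grading. So $B^{\geq 0}$ is a vertex subalgebra, and the projection $\pi : B^{\geq 0} \rightarrow B^0$ is a homomorphism of vertex algebras.

By \eqref{eq:rec}, the vector $X_{o_1}$ is the sum of the terms $E_{a_1 b_1} \cdots E_{a_r b_r} \vac$ over all sequences of boxes of $R$ with
\[
b_1 = o_1, \qquad a_t \succeq b_t, \qquad b_{t+1} = a_t^+, \qquad a_r = o_s.
\]
The columns of $a_1, \ldots, a_r$ are strictly increasing, so $r \leq s$. The degree of such a term is
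\[
\theta(o_s) - \theta(o_1) - \sum_{t < r} \left( \theta(a_t^+) - \theta(a_t) \right) = s - 1 - \#\{ t < r \mid \text{$a_t$ is in the top row} \}.
\]
This is non negative, and it vanishes only when $r = s$ and $a_t = b_t = o_t$ for all $t$. That term is \eqref{eq:miura}. Hence $U \subset B^{\geq 0}$ and $\pi(U) = M(s, \kappa)$.
\end{proof}

\begin{rem}
For $s = 2$ we have $w_1 = h_1 + h_2$ and
\[
w_2 = \no{h_1 h_2} + \al \partial h_2 + J_{o_2 o_1} + \sum_{|a| = 1, \, a \neq o_1} \no{J_{a o_1} J_{o_2 a^+}}.
\]
The last two terms have degree $1$, and $\pi$ removes them.
\end{rem}

\section{Results at boundary level}

From now on $u$ and $s$ are fixed as in Theorem \ref{thm:main}, and $\mu = [u^m, s]$ and $k = -n + n/u$. We write $U^{(m)}$ for the algebra $U$ of the previous section. The parameter
\[
\kappa = \frac{um + s}{u} - m = \frac{s}{u}
\]
does not depend on $m$.

\subsection{Equality of vacuum characters}

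\begin{prop}\label{prop:char}
The character of $A^{(m)}$ is independent of $m$. Moreover $A^{(m)}$ is connected and $A^{(m)}_1 = 0$.
\end{prop}

\begin{proof}
Since $\g_i = 0$ for $|i| \geq u$, the exponent of $1 - q^j$ in \eqref{eq:KW} is
\[
\epsilon_j = \sum_{i \equiv j \bmod u} \dim \g_i - \dim \g_0.
\]
Index the column heights $n_1, \ldots, n_u$ by $\Z/u$, and let $\delta_j$ be $1$ if $u$ divides $j$ and $0$ otherwise. Counting matrix units gives
\[
\epsilon_j = \Big( \sum_{t \in \Z/u} n_t n_{t+j} - \delta_j \Big) - \Big( \sum_{t \in \Z/u} n_t^2 - 1 \Big) = 1 - \delta_j - \frac{1}{2} \sum_{t \in \Z/u} (n_t - n_{t+j})^2.
\]
Here $n_t = m+1$ for $1 \leq t \leq s$ and $n_t = m$ for $s < t \leq u$, so the differences $n_t - n_{t+j}$ do not depend on $m$. For $j = 1$ exactly two of them are nonzero, and thus $\epsilon_1 = 0$. Hence $\ch A^{(m)} = 1 + O(q^2)$, and the nonzero quotient $A^{(m)}$ of $W^k(\g, f)$ is connected.
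\end{proof}

\subsection{The isomorphism}

\begin{proof}[Proof of Theorem \ref{thm:iso}]
Proposition \ref{prop:closed} and Theorem \ref{thm:known}(1) give graded homomorphisms
\[
\phi_m : U^{(m)} \rightarrow A^{(m)} \otimes \CH.
\]
The map $\phi_0$ is surjective, and its target is simple by Theorem \ref{thm:known}(3). By Proposition \ref{prop:projection}, therefore,
\[
\overline{U^{(m)}} \cong \overline{U^{(0)}} \cong A^{(0)} \otimes \CH.
\]
The image $N$ of $\phi_m$ contains the vacuum, so it is a nonzero graded quotient of $U^{(m)}$ and surjects onto $\overline{U^{(m)}}$. We obtain graded homomorphisms
\[
A^{(m)} \otimes \CH \hookleftarrow N \twoheadrightarrow A^{(0)} \otimes \CH.
\]
The two outer terms have the same character by Proposition \ref{prop:char}, so both maps are isomorphisms. In each outer term the subspace of weight $1$ is $\C I$. Taking its commutant gives a graded isomorphism $A^{(m)} \cong A^{(0)}$. In particular $A^{(m)}$ is simple, and so it equals $W(\sll_n[u^m, s], n/u)$.

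It remains to compare the conformal vectors. Identify the two algebras, call the result $A$, and let $v = \omega - \omega' \in A_2$ be the difference of the two conformal vectors. They define the same grading, so $v_{(1)} = 0$. By skew symmetry
\[
2v = \omega_{(1)} v = v_{(1)} \omega - \partial(v_{(2)} \omega) + \tfrac{1}{2} \partial^2 (v_{(3)} \omega).
\]
The right hand side vanishes, because $v_{(2)} \omega \in A_1 = 0$ and $v_{(3)} \omega \in \C\vac$. Thus $\omega = \omega'$.
\end{proof}

\subsection{Equivalence of modular data}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Pulling back along the isomorphism of Theorem \ref{thm:iso} gives a bijection of irreducible modules. It preserves the action of $L_0$ and the central charge $c$, hence the $q$-characters and the $T$-matrix. It also identifies all the trace functions $\tr_M o(v) q^{L_0 - c/24}$, where $o(v)$ is the zero mode of a vector $v$ of the algebra. The $S$-matrix is determined by the transformation of these functions under $\tau \mapsto -1/\tau$ \cite{Zhu}, so the two $S$-matrices coincide as well.
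\end{proof}

\begin{rem}
The principal $W$-algebra $W(\sll_s[s], s/u)$ is lisse \cite{A15a} and rational \cite{A15b}, and it is self dual because its subspace of weight $1$ vanishes \cite{Li}. Its modules therefore form a modular tensor category \cite{Huang}. Theorem \ref{thm:iso} identifies the modular tensor categories of the two algebras, and not only their modular data.
\end{rem}

\end{document}
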